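\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Chromatic exponents and the $v_n$-periodic homotopy of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $v_n$-periodic homotopy groups of a sphere are annihilated by a power of $p$. Wang discovered a similar bound on $v_1$-torsion for the three-sphere at height two and proposed that such bounds are a general feature of unstable homotopy theory. We show that this fails at every height $n \geq 3$: for every prime and every sphere of dimension at least two, the $K(n)$-localization of the Bousfield--Kuhn functor has no $v_{n-1}$-exponent. At the prime $2$ we prove this without $K(n)$-localization as well, and we find classes which are not $v_{n-1}$-torsion at all.
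\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

James \cite{james} and Toda \cite{toda} showed that the $p$-torsion in the homotopy groups of a fixed sphere has bounded order. The optimal bound at odd primes is due to Cohen, Moore, and Neisendorfer \cite{cmn,neisendorfer}. This is a purely unstable phenomenon, since the stable image of $J$ contains elements of every $p$-power order. From the chromatic point of view $p = v_0$ is the first in a sequence of operators $v_i$, and it is natural to ask whether spheres have exponents for the others too. The case of $v_1$ appears on Hovey's problem list \cite{hoveylist}.

The Bousfield--Kuhn functor allows one to pose the question one height at a time. It assigns to a pointed space $X$ a spectrum $\Phi_n X$ which encodes the $v_n$-periodic homotopy groups of $X$, and one can ask if a fixed power of $v_i$ annihilates these groups when $i < n$. Wang \cite{wang} computed the homotopy groups of $L_{K(2)}\Phi_2 S^3$ for $p \geq 5$ and found that their $v_1$-torsion is indeed bounded. This is far from formal, because the Morava $E$-homology of the same spectrum is a nonzero free module over $E_*/p$ (see \cite{zhu}). He proposed that his result is an instance of a general finiteness property of unstable $v_i$-torsion. We show that this is not so:

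\emph{For $n \geq 3$ and $q \geq 2$, the spectrum $L_{K(n)}\Phi_n S^q$ does not have a $v_{n-1}$-exponent.}

Precise statements are Theorems \ref{thm:main} and \ref{thm:two}. They also apply to the groups $SU(k)$ and $Sp(k)$, and at the prime $2$ they apply to $\Phi_n$ itself.

Our approach shares some ingredients with Heuts' description of $v_n$-periodic spaces as Lie algebras \cite{heuts}. In that description the Goodwillie tower filters $\Phi_n S^q$, with associated graded the free Lie algebra on a sphere spectrum, and suspension acts on the graded pieces by Euler classes. The mechanism driving \cite{heuts} is that Tate vanishing makes these Euler classes nilpotent after smashing with a complex of type $n$. We examine the same Lie powers after smashing with a complex of type $n-1$. Tate vanishing at height $n-1$ then splits off the part on which an Euler class is nilpotent. We show that the rest is controlled by a torsor for the group $BC_p$. By a theorem of Hopkins and Lurie \cite{hl}, actions of this group are unipotent at heights two and above, and this prevents the cancellation which takes place in Wang's computation.

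The closest earlier results are those of Wang and the computations of $E$-homology by Behrens--Rezk \cite{br} and Zhu \cite{zhu}; the surveys \cite{br2,heutssurvey} provide background. The splitting we use is a topological form of the connected--\'etale sequence, an idea we take from Stapleton's character theory \cite{stapleton}. The $K(n-1)$-localization of the $K(n)$-local sphere has recently been studied by means of $p$-adic geometry in \cite{coheight}. Our arguments do not use that work.

\section{Main results}
\label{sec:main}

We fix a prime $p$ and a height $n \geq 1$, localize all spaces and spectra at $p$, and use the language of $\infty$-categories. We write $\Phi$ for the Bousfield--Kuhn functor at height $n$ and $\Phi_{K(n)} = L_{K(n)}\Phi$. Recall that $\Phi$ takes values in $\Sp_{T(n)}$, preserves fiber sequences, and satisfies $\Phi\Omega^\infty \simeq L_{T(n)}$ (see \cite{kuhnguide}). The symbol $\otimes$ denotes the ordinary smash product and $\hot$ its $T(n)$-localization.

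Let $E$ be the Morava $E$-theory of the Honda formal group of height $n$, so that
\[
E_* = W(\F_{p^n})[[u_1,\ldots,u_{n-1}]][u^{\pm 1}], \qquad |u| = 2.
\]
We use the $p$-typical orientation whose Araki generators are $v_i = u_i u^{p^i-1}$ for $0<i<n$, $v_n = u^{p^n-1}$, and $v_i = 0$ for $i>n$. We write $\mathfrak{m}$ for the maximal ideal of $E_0$.

\begin{definition}
A spectrum $Y$ \emph{has a $v_i$-exponent} if there is a finite spectrum $V$ of type $i$ with a $v_i$ self-map $v$ such that some power of $v$ annihilates $\pi_*(Y \otimes V)$.
\end{definition}

For the periodic homotopy groups of spheres, Wang's proposal amounts to the following.

\begin{conjecture}
\label{conj}
For $0 \leq i < n$ and $q \geq 2$, the spectra $\Phi S^q$ and $\Phi_{K(n)}S^q$ have a $v_i$-exponent.
\end{conjecture}

The case $i=0$ follows from the classical exponent theorems, and Wang's calculation concerns $\Phi_{K(2)}S^3$ and $i=1$. Our counterexamples are drawn from a slightly larger class of spaces.

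\begin{definition}
A pointed space $X$ is \emph{spherically resolved of weight $d$} if either $X = S^{2d}$, or there is a tower $X = X_r \to \cdots \to X_0 = *$ whose successive fibers are spheres $S^{2d_j+1}$ with $d_1 + \cdots + d_r = d$. We always assume $d \geq 1$.
\end{definition}

Thus $S^q$ has weight $\lfloor q/2 \rfloor$ for $q \geq 2$. Further examples are the nontrivial special unitary and symplectic groups.

\begin{theorem}
\label{thm:main}
Let $n \geq 3$ and let $X$ be spherically resolved. Then $\Phi_{K(n)}X$ does not have a $v_{n-1}$-exponent.
\end{theorem}

\begin{theorem}
\label{thm:two}
Let $p=2$ and $n \geq 3$, and let $X$ be spherically resolved. If $Y$ is either $\Phi X$ or $\Phi_{K(n)}X$, then $K(n-1)_*Y \neq 0$. Consequently, for every finite spectrum $V$ of type $n-1$ with $v_{n-1}$ self-map $v$, some element of $\pi_*(Y \otimes V)$ is not annihilated by any power of $v$.
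\end{theorem}

\begin{remark}
\label{rmk:mono}
Periodic homotopy groups are often defined using the monochromatic spectrum $M_n^f Y$ in place of $Y$. Every element of $\pi_*(M_n^f Y \otimes V)$ is $v$-power torsion. By Lemma \ref{lem:exponent}, in the cases covered by the two theorems these groups contain $v$-torsion of arbitrarily large order.
\end{remark}

\begin{remark}
At odd primes we obtain only the $K(n)$-local statement. Our theorems concern periodic homotopy groups, and we make no claim about the torsion in the unlocalized groups $\pi_*(S^q;V)$. The case $i=1$, which is the subject of Hovey's question, is not decided here.
\end{remark}

The proofs have two ingredients. Let $\mathcal{T} \subseteq \Sp_{T(n)}$ be the thick subcategory generated by the spectra $L_{T(n)}\Sigma^\infty_+ BH$, with $H$ an elementary abelian $p$-group. As a consequence of Tate vanishing these generators are dualizable and self-dual \cite{kuhntate,csy}. Hence $\mathcal{T}$ consists of dualizable objects and is closed under duality. For $Y \in \mathcal{T}$ the $E$-module $E \hot Y$ is perfect, since $E^*BH$ is finite free. Also $L_{K(n)}\mathbb{S} \hot Y \simeq L_{K(n)}Y$.

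Call a perfect $E$-module $N$ \emph{torsion} if $\pi_*N$ has rank zero over $E_*$. The localizations of $\pi_0N$ and $\pi_1 N$ at the prime ideal $(p) \subset E_0$ then have finite length over the discrete valuation ring $(E_0)_{(p)}$, and we set
\[
\ell(N) = \mathrm{length}\,(\pi_0 N)_{(p)} - \mathrm{length}\,(\pi_1 N)_{(p)}.
\]
This number is additive in cofiber sequences and changes sign under suspension. The first ingredient, proved in Section \ref{sec:lie}, holds at all heights.

\begin{theorem}
\label{thm:length}
Let $X$ be spherically resolved of weight $d$. Then $\Phi X$ lies in $\mathcal{T}$, the module $E \hot \Phi X$ is torsion, and
\[
\ell(E \hot \Phi X) = d \prod_{s=1}^{n-1}(1-p^s).
\]
Moreover, $K(i)_*(E \hot \Phi X) \neq 0$ for $1 \leq i < n$.
\end{theorem}

The second ingredient passes from $E$-homology back to homotopy. Let $\mathbb{G}$ be the extended Morava stabilizer group and $U \subseteq \mathbb{G}$ the open normal subgroup acting trivially on $E_*/\mathfrak{m}$.

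\begin{theorem}
\label{thm:detect}
Let $n \geq 3$. If $p=2$ let $R$ be $L_{T(n)}\mathbb{S}$ or $L_{K(n)}\mathbb{S}$, and if $p$ is odd let $R = E^{hU}$. If $Y \in \mathcal{T}$ and $K(n-1)_*(R \hot Y) = 0$, then $K(n-1)_*(E \hot Y) = 0$.
\end{theorem}

In Section \ref{sec:torsor} we prove this for every ring $R$ which maps to $E$ and admits what we call a marking, a condition which is automatic at $p=2$. Section \ref{sec:odd} treats odd primes and finishes the proofs.

\section{The Lie algebra of a sphere}
\label{sec:lie}

In this section we prove Theorem \ref{thm:length}. We will not need the attaching maps in the Goodwillie tower, because $\ell$ can be read off from the effect of double suspension on the layers.

\subsection{The Goodwillie tower}

Let $\bar\rho_k$ be the reduced standard real representation of $\Sigma_k$ and put
\[
\mathbf{L}_k(q) = (\partial_k\mathrm{id} \otimes \mathbb{S}^{q\bar\rho_k})_{h\Sigma_k}.
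\]
Then $\Sigma^q\mathbf{L}_k(q)$ is the weight $k$ part of the free Lie algebra on $\mathbb{S}^q$, and its infinite loop space is the $k$th layer of the Goodwillie tower of $S^q$. For $k \geq 2$ the spectrum $\partial_k\mathrm{id}$ is dual to $\Sigma|\Pi_k|^\diamond$, where $\Pi_k$ is the poset of proper nontrivial partitions of a set with $k$ elements and $\diamond$ denotes unreduced suspension. The natural transformation $\mathrm{id} \to \Omega^2\Sigma^2$ gives a map of towers. On layers it is the map
\[
e_k\colon \mathbf{L}_k(q) \to \mathbf{L}_k(q+2)
\]
induced by the Euler class $\mathbb{S} \to \mathbb{S}^{2\bar\rho_k}$; compare Appendix B of \cite{heuts}. We use the following results of Arone--Mahowald \cite{am} and Arone--Dwyer \cite{ad}.

\begin{theorem}
\label{thm:am}
Let $q \geq 1$ be odd.
\begin{itemize}
\item[(i)] $\mathbf{L}_k(q)$ vanishes unless $k$ is a power of $p$.
\item[(ii)] The map $\Phi S^q \to \Phi P_{p^n}\mathrm{id}(S^q)$ is an equivalence.
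\item[(iii)] A shift of $\mathbf{L}_{p^j}(q)$ is a retract of $(\mathbb{S}^{q\bar\rho_{p^j}})_{hC_p^j}$, where $C_p^j \subseteq \Sigma_{p^j}$ acts by translation.
\item[(iv)] $\mathbf{L}_{p^j}(1)$ is a shift of the spectrum $L(j)$ of Mitchell and Priddy \cite{mp}.
\end{itemize}
\end{theorem}

A representation sphere is a finite equivariant complex, so (iii) shows that $L_{T(n)}\mathbf{L}_{p^j}(q)$ lies in $\mathcal{T}$. By (i) and (ii), so does $\Phi S^q$ for odd $q$.

We write $\binom{a}{b}_p$ for the number of $b$-dimensional subspaces of $\F_p^a$. The next lemma is known (compare \cite{br}); we include the short argument.

\begin{lemma}
\label{lem:rank}
The $E_*$-module $\pi_*(E \hot \mathbf{L}_{p^j}(1))$ has rank $r_j = p^{\binom{j}{2}}\binom{n}{j}_p$.
\end{lemma}
\begin{proof}
This is clear for $j=0$. For $j \geq 1$, the Steinberg summand of $\Sigma^\infty_+BC_p^j$ is $L(j) \oplus L(j-1)$ by \cite{mp}. By character theory \cite{hkr}, the rank of its $E$-cohomology is the multiplicity of the Steinberg representation $\mathrm{St}_j$ of $GL_j(\F_p)$ in the rational permutation representation on $\mathrm{Hom}(\F_p^n,\F_p^j)$.

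The maps of rank $t$ form $\binom{n}{t}_p$ orbits. The stabilizer of such a map is the pointwise stabilizer of its image, which is an extension of $GL_{j-t}(\F_p)$ by the unipotent radical of a parabolic subgroup. The invariants of this radical in $\mathrm{St}_j$ are $\mathrm{St}_t \otimes \mathrm{St}_{j-t}$. So the invariants of the stabilizer have dimension $p^{\binom{t}{2}}$ if $j-t \leq 1$ and vanish otherwise. The multiplicity is therefore $r_j + r_{j-1}$, and the lemma follows by induction on $j$ and duality.
\end{proof}

\subsection{The determinant of the Euler class}

\begin{proposition}
\label{prop:euler}
Let $q \geq 1$ be odd and $k = p^j$ with $1 \leq j \leq n$. Then $E \hot \mathrm{cof}(e_k)$ is torsion and
\[
\ell\bigl(E \hot \mathrm{cof}(e_k)\bigr) = (-1)^j p^{\binom{j}{2}}\binom{n-1}{j-1}_p.
\]
\end{proposition}
\begin{proof}
Let $Z = \Sigma|\Pi_k|^\diamond \wedge S^{\bar\rho_k}$ and let $N$ be the function spectrum $F(Z_{h\Sigma_k},E)$. The representation $2\bar\rho_k$ is complex. Tate vanishing and the Thom isomorphism therefore give, for every odd $q$, equivalences
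\[
E \hot \mathbf{L}_k(q) \simeq (E \otimes \partial_k\mathrm{id} \otimes \mathbb{S}^{-\bar\rho_k})^{h\Sigma_k} \simeq N.
\]
Under these $e_k$ becomes multiplication by the Euler class $e \in E^0B\Sigma_k$ of $\bar\rho_k \otimes \mathbb{C}$.

Let $\mathbf{K}$ be an algebraic closure of the fraction field of $E_0$. Identify the group of $p$-power torsion $\mathbf{K}$-points of the formal group with the Pontryagin dual of $\mathbb{Z}_p^n$, and let $z$ be a coordinate of degree zero. Theorem C of \cite{hkr} gives
\[
\mathbf{K} \otimes_{E_0} \pi_{-*}N \cong \bigoplus_{[\alpha\colon \mathbb{Z}_p^n \to \Sigma_k]} \widetilde{H}^*\bigl(Z^{\mathrm{im}\,\alpha}; \mathbf{K}[u^{\pm 1}]\bigr)^{C(\alpha)}.
\]
Here the sum is over conjugacy classes, $C(\alpha)$ is the centralizer, and $e$ acts on each summand by the value of its character at $\alpha$.

A subgroup $J$ of order $p^j$ of the group of $p$-torsion points determines a homomorphism $\alpha_J\colon \mathbb{Z}_p^n \to J^\vee \subseteq \Sigma_k$, with $J^\vee$ acting on itself by translation. Different subgroups give different conjugacy classes. The centralizer of $\alpha_J$ is $J^\vee$, which acts trivially on $Z^{J^\vee}$. The representation $\bar\rho_k$ has no nonzero $J^\vee$-fixed vectors, and the fixed poset of $\Pi_k$ is the poset of proper nontrivial subgroups of $J^\vee$. By the Solomon--Tits theorem $Z^{J^\vee}$ is a wedge of $p^{\binom{j}{2}}$ spheres of dimension $j$. Thus the summands indexed by the $\alpha_J$ have total rank $r_j$, and by Lemma \ref{lem:rank} all other summands vanish. On the summand of $\alpha_J$ the class $e$ acts by the nonzero scalar
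\[
e(J) = \prod_{y \in J \setminus 0} z(y).
\]
It follows that the cofiber of $e$ is torsion.

Extend the valuation of $(E_0)_{(p)}$ to a valuation $\nu$ of $\mathbf{K}$ with $\nu(p)=1$. If an endomorphism of a finitely generated module over a discrete valuation ring is invertible over the fraction field, the length of its cokernel minus that of its kernel is the valuation of its determinant. Hence
\[
\ell\bigl(E \hot \mathrm{cof}(e_k)\bigr) = (-1)^j p^{\binom{j}{2}} \sum_J \nu(e(J)).
\]
The coordinates of the nonzero $p$-torsion points are the roots of the Weierstrass polynomial of $[p](z)/z$. Its constant term has valuation one, and its first coefficient not divisible by $p$ is that of $z^{p-1}$. So $p-1$ of the roots have valuation $1/(p-1)$ and the others have valuation zero. For $a$ prime to $p$ the series $[a](z)$ is a unit multiple of $z$, so the former roots are the nonzero points of a single subgroup of order $p$. Therefore $\nu(e(J))$ is one if $J$ contains this subgroup and zero otherwise. The first case occurs for $\binom{n-1}{j-1}_p$ choices of $J$.
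\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Put $c = \prod_{s=1}^{n-1}(1-p^s)$. For odd $q$, Theorem \ref{thm:am} and Proposition \ref{prop:euler} show that the cofiber of
\[
E \hot \Sigma^{-q}\Phi S^q \to E \hot \Sigma^{-q-2}\Phi S^{q+2}
\]
is torsion. By the Gaussian binomial theorem the value of $\ell$ on it is
\[
\sum_{j=1}^n (-1)^j p^{\binom{j}{2}}\binom{n-1}{j-1}_p = -\sum_{t=0}^{n-1} (-p)^t p^{\binom{t}{2}}\binom{n-1}{t}_p = -c.
\]
Since $\Phi S^1 = 0$, we find that $E \hot \Phi S^{2d+1}$ is torsion with $\ell = cd$. The first assertion of the theorem follows for towers of odd spheres because $\Phi$ preserves fiber sequences. For even spheres use the $p$-local fiber sequence $S^{2d-1} \to \Omega S^{2d} \to \Omega S^{4d-1}$, which gives $\ell = c(2d-1) - c(d-1) = cd$.

Now let $N = E \hot \Phi X$ and $1 \leq i < n$. As $cd \neq 0$, the support of the finitely generated module $\pi_*N$ contains $(p)$, and hence also $(p,u_1,\ldots,u_{i-1})$. By Nakayama's lemma
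\[
N' = \bigl(N/(p,u_1,\ldots,u_{i-1})\bigr)[u_i^{-1}]
\]
is nonzero. It is $L_n$-local, being an $E$-module, and it is $K(j)$-acyclic for $j \neq i$ by construction. So $K(i)_*N' \neq 0$. Since $N'$ is built from $N$ by colimits, $K(i)_*N \neq 0$.
\end{proof}

\section{Classifying spaces one height lower}
\label{sec:torsor}

Throughout this section $n \geq 3$ and $m = n-1$. Let $E'$ be the Morava $E$-theory of the Honda formal group of height $m$ over $\overline{\F}_p$, and let $\mathcal{M}$ be the $\infty$-category of $K(m)$-local $E'$-modules. The functor
\[
\Psi\colon \Sp \to \mathcal{M}, \qquad \Psi(Z) = L_{K(m)}(E' \otimes Z)
\]
is symmetric monoidal and preserves colimits, and $\Psi(Z) = 0$ if and only if $K(m)_*Z = 0$. We write $G$ for $BC_p$ regarded as a group, so that $BG = K(\mathbb{Z}/p,2)$. The following is a special case of Theorems 5.2.1 and 5.4.3 of \cite{hl}.

\begin{theorem}[Hopkins--Lurie]
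\label{thm:hl}
Let $M$ be an object of $\mathcal{M}$ with an action of $G$.
\begin{itemize}
\item[(i)] There is a natural equivalence $M_{hG} \simeq M^{hG}$.
\item[(ii)] If $M^{hG} = 0$, then $M = 0$.
\end{itemize}
\end{theorem}

Part (ii) is the only step that requires $n \geq 3$. It holds because the homotopy groups of $BG$ are finite $p$-groups concentrated in degrees at most $m$.

\subsection{The $\infty$-category $\mathcal{Q}$}

Fix a $T(n)$-local $\mathbf{E}_\infty$-ring $R$ and let $\mathcal{C}$ be the $\infty$-category of dualizable $T(n)$-local $R$-modules. The functor $\Psi$ need not be compatible with the completed tensor product of $\mathcal{C}$. To remedy this we use the presentably symmetric monoidal $\infty$-category
\[
\mathcal{Q} = \mathrm{Ind}(\mathcal{C}) \otimes \mathcal{M} \simeq \mathrm{Fun}^{\mathrm{ex}}(\mathcal{C}^{\mathrm{op}},\mathcal{M}),
\]
whose unit we denote by $\mathbf{1}$. It receives an exact symmetric monoidal functor
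\[
h\colon \mathcal{C} \to \mathcal{Q}, \qquad h(Y)(Z) = \Psi(Z^\vee \hot_R Y).
\]
Evaluation at $R$ is a lax symmetric monoidal functor $\Gamma\colon \mathcal{Q} \to \mathcal{M}$, right adjoint to the structure map $\mathcal{M} \to \mathcal{Q}$, and $\Gamma h \simeq \Psi$. Limits and colimits in $\mathcal{Q}$ are computed pointwise. In particular $\Gamma$ preserves them, and Theorem \ref{thm:hl}(i) holds in $\mathcal{Q}$.

We will study the dualizable commutative algebra
\[
A = h(R^{BC_p}),
\]
on which $G$ acts by translation. Note that $A \otimes A \simeq h(R^{BC_p \times BC_p})$. An idempotent of $\pi_0\Gamma A$ determines a direct factor of $A$, which inherits an action of $G$ because $G$ is connected. We will also use that the functor sending an $\mathbf{E}_\infty$-ring to its set of idempotents preserves limits.

\begin{lemma}
\label{lem:split}
The natural map
\[
\Psi(R^{BC_p}) \to \Psi(R)^{BC_p} \times \Psi(R^{tC_p})
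\]
is an equivalence of rings. If $A_0$ is the factor of $A$ defined by the idempotent $\epsilon_0 = (1,0)$, then the canonical $G$-equivariant map $A \to \mathbf{1}^{BC_p}$ induces an equivalence $A_0 \simeq \mathbf{1}^{BC_p}$.
\end{lemma}
\begin{proof}
For any spectrum $Z$ with trivial action, the fiber of $\Psi(Z^{hC_p}) \to \Psi(Z^{tC_p})$ is $\Psi(Z)_{hC_p}$. It maps to $\Psi(Z)^{hC_p}$ by the norm, which is an equivalence in $\mathcal{M}$. Thus the lax monoidal transformation
\[
\Psi(Z^{hC_p}) \to \Psi(Z)^{hC_p} \times \Psi(Z^{tC_p})
\]
is an equivalence. Taking $Z = R$ gives the first claim. Letting $Z$ range over the duals of objects of $\mathcal{C}$ gives the second.
\end{proof}

\begin{definition}
A \emph{marking} of $R$ is a family of orthogonal idempotents $\epsilon_a \in \pi_0\Psi(R^{tC_p})$, indexed by $a \in \F_p^\times$, which sum to one and satisfy $b^*\epsilon_{ba} = \epsilon_a$ for every $b \in \F_p^\times = \mathrm{Aut}(C_p)$.
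\end{definition}

At $p=2$ every $R$ has a marking, namely $\epsilon_1 = 1$. For the rest of this section we assume that a marking is given. Together with $\epsilon_0$ it yields a $G$-equivariant decomposition
\[
A \simeq \prod_{a \in \F_p} A_a.
\]

\subsection{The components are torsors}

Let $H = C_p \times C_p$. For a homomorphism $\chi\colon H \to C_p$ and $a \in \F_p$, write $[\chi = a]$ for the idempotent $\chi^*\epsilon_a$ of $\pi_0\Psi(R^{BH})$. For fixed $\chi$ these idempotents are orthogonal and sum to one, and $[b\chi = ba] = [\chi = a]$ for $b \in \F_p^\times$.

\begin{lemma}
\label{lem:idem}
\begin{itemize}
\item[(i)] If $\chi,\chi'$ is a basis of $\mathrm{Hom}(H,C_p)$, then
\[
[\chi = a]\,[\chi' = 0] = [\chi + \chi' = a]\,[\chi' = 0].
\]
\item[(ii)] The idempotent $\eta = \prod_{\chi \neq 0}(1 - [\chi = 0])$ is zero.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), use $\chi$ and $\chi'$ to identify $\Psi(R^{BH})$ with $\Gamma(A \otimes A)$. By Lemma \ref{lem:split} and the dualizability of $A$, the factor defined by $[\chi' = 0]$ is $\Gamma(A \otimes A_0) \simeq (\Gamma A)^{BC_p}$. Since $BC_p$ is connected, an idempotent of this ring is determined by its value at the basepoint, that is, by its restriction to $\ker\chi'$. The homomorphisms $\chi$ and $\chi + \chi'$ agree on this subgroup.

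For (ii), consider the exact contravariant functor on finite genuine $H$-spectra which sends $Z$ to the summand
\[
\Xi(Z) = \eta \cdot \Psi\bigl(F(Z,R)^{hH}\bigr).
\]
Every proper subgroup $H' \subset H$ lies in the kernel of some nonzero $\chi$, and $\epsilon_0$ restricts to $1$ on the trivial group. So $\eta$ restricts to zero on $H'$ and $\Xi(H/H'_+) = 0$. It follows that $\Xi$ factors through the geometric fixed points $Z^{\phi H}$, so that
\[
\Xi(Z) \simeq F\bigl(Z^{\phi H},\Xi(\mathbb{S})\bigr).
\]
Since $H$ has rank two, Theorem 1.3 of \cite{balmer} provides a finite $H$-spectrum $Z$ with $K(n)_*Z = 0$ and $K(n-1)_*Z^{\phi H} \neq 0$. The first condition gives $F(Z,R) = 0$, hence $\Xi(Z) = 0$. The second then shows that the $K(m)$-local spectrum $\Xi(\mathbb{S})$ is $K(m)$-acyclic. Thus $\Xi(\mathbb{S}) = 0$ and $\eta = 0$.
\end{proof}

\begin{lemma}
\label{lem:torsor}
For every $a \in \F_p$ there is an equivalence $A_a \otimes A_0 \simeq A_a \otimes A_a$ of algebras over the first factor, equivariant for the action of $G$ on the second.
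\end{lemma}
\begin{proof}
We may assume $a \neq 0$. Let $x,y\colon H \to C_p$ be the projections. We claim that
\begin{equation}
\label{eq:shear}
[x=a]\,[y=a] = [x=a]\,[y-x=0].
\end{equation}
The left side is orthogonal to $[x=0]$ and $[y=0]$. For $b \neq 0$, Lemma \ref{lem:idem}(i) with $\chi = bx$ and $\chi' = y-bx$ gives
\[
[x=a]\,[y-bx=0] = [y=ba]\,[y-bx=0].
\]
For $b \neq 1$ this shows that the left side of \eqref{eq:shear} is also orthogonal to $[y-bx=0]$. Up to scalars the only remaining nonzero character is $y-x$. By Lemma \ref{lem:idem}(ii), the left side is therefore unchanged on multiplying by $[y-x=0]$. For $b=1$ the same formula shows that the right side is unchanged on multiplying by $[y=a]$. This proves \eqref{eq:shear}.

The automorphism $(x,y) \mapsto (x,y-x)$ of $H$ commutes with the first projection and is the identity on $0 \times C_p$. It thus induces an automorphism of $A \otimes A$ over the first factor which is equivariant for the action on the second. By \eqref{eq:shear} it carries $\epsilon_a \otimes \epsilon_0$ to $\epsilon_a \otimes \epsilon_a$.
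\end{proof}

\begin{proposition}
\label{prop:retract}
For every $a \in \F_p$, the object $A_a^{hG}$ is a retract of $\mathbf{1}$.
\end{proposition}
\begin{proof}
Let $C$ be the fiber of the unit map $\mathbf{1} \to A_a^{hG}$. Since $A_0 \simeq \mathbf{1}^{G}$ is coinduced, $A_0^{hG} \simeq \mathbf{1}$. Dualizability of $A_a$ and Lemma \ref{lem:torsor} give equivalences of $A_a$-algebras
\[
A_a \otimes A_a^{hG} \simeq (A_a \otimes A_a)^{hG} \simeq (A_a \otimes A_0)^{hG} \simeq A_a.
\]
Hence $A_a \otimes C = 0$. The dual $A_a^\vee$ is a retract of $A_a^\vee \otimes A_a \otimes A_a^\vee$, so $A_a^\vee \otimes C = 0$ as well, and the mapping spectrum $\mathrm{map}(A_a,\Sigma C)$ vanishes. By Theorem \ref{thm:hl}(i),
\[
\mathrm{map}(A_a^{hG},\Sigma C) \simeq \mathrm{map}((A_a)_{hG},\Sigma C) \simeq \mathrm{map}(A_a,\Sigma C)^{hG} = 0.
\]
The boundary map $A_a^{hG} \to \Sigma C$ is therefore null, and the unit map has a section.
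\end{proof}

\subsection{Detection}

\begin{proposition}
\label{prop:detect}
Suppose that $R$ admits a marking and a map of $\mathbf{E}_\infty$-rings $R \to E$. If $Y \in \mathcal{T}$ and $K(m)_*(R \hot Y) = 0$, then $K(m)_*(E \hot Y) = 0$.
\end{proposition}
\begin{proof}
First let $Z$ be any object of $\mathcal{C}$ with $\Psi(Z) = 0$. Since $h(Z)$ is dualizable,
\[
\Gamma\bigl(h(Z) \otimes A_a\bigr)^{hG} \simeq \Gamma\bigl(h(Z) \otimes A_a^{hG}\bigr).
\]
By Proposition \ref{prop:retract} the right side is a retract of $\Gamma h(Z) = 0$. Theorem \ref{thm:hl}(ii) now gives $\Gamma(h(Z) \otimes A_a) = 0$. Summing over $a$, we find that $\Psi(Z \hot_R R^{BC_p}) = 0$.

Applying this repeatedly, starting from $Z = R \hot Y$, shows that $\Psi(R \hot Y \hot Y') = 0$ for each of the generators $Y'$ of $\mathcal{T}$. The same then holds for every $Y' \in \mathcal{T}$, and in particular for the dual of $Y$. So the ring spectrum
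\[
\mathrm{End}_R(R \hot Y) \simeq R \hot Y \hot Y^\vee
\]
is $K(m)$-acyclic. The spectrum $E \hot Y \simeq E \hot_R (R \hot Y)$ is a module over this ring and is therefore $K(m)$-acyclic too.
\end{proof}

\section{Odd primes and the proofs of the main theorems}
\label{sec:odd}

We keep the notation of the previous section. At an odd prime we will show that $E^{hU}$ has a marking, and that passing from the $K(n)$-local sphere to $E^{hU}$ preserves exponents.

We use the following facts from \cite{dh,rognes}. The ring $E^{hU}$ is a $K(n)$-local $\mathbb{G}/U$-Galois extension of the sphere, with $E \hot E^{hU} \simeq \prod_{\mathbb{G}/U}E$. The Amitsur complex $E^\bullet$ of $E^{hU} \to E$ has as its homotopy groups the continuous functions from $U^\bullet$ to $E_*$. The map $L_{K(n)}\mathbb{S} \to E$ is descendable by the Hopkins--Ravenel theorem (see Section 10 of \cite{mathew}). After base change to $E^{hU}$, each factor of $\prod_{\mathbb{G}/U}E$ is equivalent to $E$ as an $E^{hU}$-algebra, so $E^{hU} \to E$ is descendable as well. Hence the Tot tower of $E^\bullet$ is pro-constant with value $E^{hU}$, and its limit is preserved by every exact functor.

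\subsection{A marking}

\begin{lemma}
\label{lem:marking}
If $p$ is odd, then $E^{hU}$ admits a marking.
\end{lemma}
\begin{proof}
Let $I = (p,v_1,\ldots,v_{m-1})$, let $x$ be the orientation, and put $z = ux$. We have $\pi_*E^{tC_p} = E_*((x))/[p](x)$. Modulo $I$, the $p$-series is the formal sum of $v_mx^{p^m}$ and $v_nx^{p^n}$. The formal inverse is $[-1](x) = -x$ because $p$ is odd. Thus in $\pi_*E^{tC_p}/I$ we have
\[
v_m = -v_nx^{p^m(p-1)},
\]
and the degree zero part of this ring is the field $\F_{p^n}((z))$. The element
\[
\theta = x^{p^m}u^{(p^n-1)/(p-1)}
\]
satisfies $\theta^{p-1} = -v_m$. An element $b \in \F_p^\times$ multiplies $x$ by its Teichm\"uller representative, so $b^*\theta = b\theta$. For $g \in U$ the ratio $g(\theta)/\theta$ lies in $1 + z\F_{p^n}[[z]]$. It is also a $(p-1)$st root of unity, since $v_m$ is invariant modulo $I$. Hence $\theta$ is fixed by $U$.

Now consider the cosimplicial ring $B^\bullet = \Psi((E^\bullet)^{tC_p})$, whose totalization is $\Psi((E^{hU})^{tC_p})$. The idempotents of the latter are therefore those idempotents of $\pi_0B^0$ whose two images in $\pi_0B^1$ agree. Each $\pi_*(E^s)^{tC_p}$ is even and flat over $E_*$. So $E'_*((E^s)^{tC_p})$ is flat over $E'_*$, and $\pi_*B^s$ is its $I$-adic completion. Consequently idempotents of $\pi_0B^s$ can be computed modulo $I$.

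In $\pi_*B^0/I$ the classes $v_m$ coming from $E$ and from $E'$ agree. Choose $\tau \in E'_*/I$ with $\tau^{p-1} = -v_m$. This is possible because $E'_*/I = \overline{\F}_p[w^{\pm 1}]$ with $v_m = w^{p^m-1}$. Then $\zeta = \theta/\tau$ has degree zero and satisfies $\zeta^{p-1} = 1$ and $b^*\zeta = b\zeta$. The ring $\pi_*(E^1)^{tC_p}/I$ consists of continuous functions from $U$ to $\pi_*E^{tC_p}/I$. As $\theta$ is fixed by $U$, its two images in this ring agree, and hence so do the two images of $\zeta$ in $\pi_0B^1/I$. The idempotents
\[
\epsilon_a = 1 - (\zeta - a)^{p-1}, \qquad a \in \F_p^\times,
\]
therefore descend to $\Psi((E^{hU})^{tC_p})$, where they form a marking.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:detect}]
Apply Proposition \ref{prop:detect}, using Lemma \ref{lem:marking} when $p$ is odd.
\end{proof}

\subsection{Periodicity and exponents}

The next proof is a version of the standard argument by which periodic self-maps are constructed \cite{hs}.

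\begin{lemma}
\label{lem:period}
If $W$ is a finite spectrum of type $n$, then $E^{hU} \otimes W$ is a finite sum of shifts of $L_{K(n)}W$.
\end{lemma}
\begin{proof}
Consider the multiplicative spectral sequence
\[
H^s_c\bigl(U;E_t\mathrm{End}(W)\bigr) \Rightarrow \pi_{t-s}\bigl(E^{hU} \otimes \mathrm{End}(W)\bigr).
\]
By descendability it has a horizontal vanishing line on a finite page. A fixed power of $p$ annihilates all of its terms. By the Leibniz rule, any central class of even degree on the zero line therefore becomes a permanent cycle when raised to a sufficiently large $p$-power.

A power of $\mathfrak{m}$ annihilates $E_*\mathrm{End}(W)$, and $g(u)/u \in 1 + \mathfrak{m}$ for $g \in U$. So for large $j$ the scalar $u^{p^j}$ is invariant, and after enlarging $j$ it is a permanent cycle. Let $\omega \in W(\F_{p^n})$ be a primitive $(p^n-1)$st root of unity. It is invariant and satisfies $\omega^{p^n} = \omega$, so it is a permanent cycle too. Choosing representatives for the classes $\omega^iu^{ap^j}$ with $0 \leq i < n$ and $0 \leq a < p^n-1$, we obtain a map
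\[
\bigoplus_{i,a}\Sigma^{2ap^j}L_{K(n)}W \to E^{hU} \otimes W.
\]
On $E$-homology it is given by the square matrix with entries $g(\omega^iu^{ap^j})$, acting on copies of $E_*W$, where $g$ runs over coset representatives for $\mathbb{G}/U$. The elements $\omega^iu^{ap^j}$ form a basis for the $\mathbb{G}/U$-Galois extension of graded fields $\F_p[v_n^{\pm 1}] \subseteq \F_{p^n}[u^{\pm 1}]$. The matrix is therefore invertible modulo $\mathfrak{m}$, hence invertible, and the map is an equivalence.
\end{proof}

\begin{lemma}
\label{lem:exponent}
Let $Z$ be a spectrum with a $v_{n-1}$-exponent and let $Z'$ be a $T(n)$-local spectrum. Suppose that for every finite $W$ of type $n$, the spectrum $Z' \otimes W$ is a sum of shifts of $Z \otimes W$. Then $Z'$ has a $v_{n-1}$-exponent. In particular $K(n-1)_*Z' = 0$.
\end{lemma}
\begin{proof}
Choose $V$, $v$, and $N$ such that $v^N$ annihilates $\pi_*(Z \otimes V)$, and suppose $V$ has $c$ cells. The cofiber $W_b$ of $v^b$ has type $n$ and $2c$ cells. By induction over these cells, $v^{2cN}$ annihilates $\pi_*(Z \otimes W_b \otimes V)$, where $v$ acts on the last factor. The hypothesis then shows that $v^{2cN}$ annihilates $\pi_*(Z' \otimes W_b \otimes V)$ for every $b$.

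The fiber of $Z' \otimes V \to \varprojlim_b Z' \otimes W_b$ is the spectrum of maps to $Z'$ from the telescope of the dual of $v$. It vanishes because this telescope is $T(n)$-acyclic. By the Milnor sequence, $(1 \otimes v)^{4cN}$ annihilates $\pi_*(Z' \otimes V \otimes V)$. Since $V \otimes V$ has type $n-1$ and $1 \otimes v$ is a $v_{n-1}$ self-map, $Z'$ has a $v_{n-1}$-exponent. It is then $T(n-1)$-acyclic, and so $K(n-1)$-acyclic.
\end{proof}

Taking $Z = M_n^fY$ and $Z' = Y$ justifies Remark \ref{rmk:mono}.

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Theorem \ref{thm:length}, $\Phi X$ lies in $\mathcal{T}$ and $K(n-1)_*(E \hot \Phi X) \neq 0$. Theorem \ref{thm:detect}, applied with $R = L_{T(n)}\mathbb{S}$ and $R = L_{K(n)}\mathbb{S}$, gives $K(n-1)_*Y \neq 0$ in both cases. Then $Y$ is not $T(n-1)$-acyclic either, which means that $v^{-1}\pi_*(Y \otimes V) \neq 0$.
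\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p=2$ this follows from Theorem \ref{thm:two}. Let $p$ be odd and suppose that $\Phi_{K(n)}X$ has a $v_{n-1}$-exponent. By Lemma \ref{lem:period}, the spectra $Z = \Phi_{K(n)}X$ and $Z' = E^{hU} \hot \Phi X$ satisfy the hypothesis of Lemma \ref{lem:exponent}. Hence $K(n-1)_*(E^{hU} \hot \Phi X) = 0$. Theorem \ref{thm:detect} now gives $K(n-1)_*(E \hot \Phi X) = 0$, contradicting Theorem \ref{thm:length}.
\end{proof}

\end{document}
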